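\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\val}{\mathrm{val}}
\newcommand{\CeqL}{\ensuremath{\mathsf{C_{=}L}}}
\newcommand{\NCtwo}{\ensuremath{\mathsf{NC}^2}}
\newcommand{\PTIME}{\ensuremath{\mathsf{PTIME}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\EXPTIME}{\ensuremath{\mathsf{EXPTIME}}}
\newcommand{\EXPSPACE}{\ensuremath{\mathsf{EXPSPACE}}}
\newcommand{\decision}[3]{\medskip\noindent\textsc{#1}.\\ \textbf{Input:} #2\\ \textbf{Output:} #3\medskip}

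\title{Optimal zeroness bounds for linear recursive sequences\\ and inclusion of unambiguous register automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the zeroness problem for multidimensional sequences defined by linear recurrences with polynomial coefficients (linrec). Barloy and Clemente gave an \EXPTIME{} algorithm in dimension two, assuming that the coefficients depend on one variable only. We drop this assumption and determine the exact complexity. Zeroness is \CeqL-complete, and thus in \PTIME, in every fixed dimension, and it is \EXPSPACE-complete when the dimension is part of the input.

The algorithms rest on one bound. If a system has order $m$ and its coefficients have degree $d$ in $v$ variables, then a nonzero solution has a nonzero term at distance less than $m^{2^v}(d+1)^{2^v-1}$ from the origin. For each $v$ this is optimal up to a constant factor. The proof counts cones in the Hilbert series of a chain of skew polynomial modules. It also establishes the monicity conjecture of Barloy and Clemente, for all linrec sequences.

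As an application, we extend their inclusion theorem for unambiguous register automata over equality data to automata which may guess and may test a finite-state history of the current data value, such as its global freshness. Inclusion is \PSPACE-complete when the number of history states is fixed, and \EXPSPACE-complete in general.
\end{abstract}

\section{Introduction}

\paragraph{Register automata.}
A register automaton reads words over an infinite set of data values. It can store finitely many of them and compare them for equality with later ones \cite{KF}. Universality, and hence inclusion, is undecidable for this model \cite{NSV}. Several extensions also keep some information about \emph{every} value seen so far. Fresh-register automata can test that a value has never occurred before \cite{Tze}, and history-register automata \cite{GT} and weak class memory automata \cite{CMO} attach a finite state to each value.

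\paragraph{Number sequences and the counting approach.}
An automaton is \emph{unambiguous} if no word has two accepting runs. Counting its words then amounts to counting its runs, and inclusion becomes the question of whether a number sequence is identically zero \cite{SH}. Barloy and Clemente \cite{BC} brought this method to register automata. They count runs up to renaming of data, by length $n$ and number of distinct values $k$. The resulting sequences satisfy linear recurrences with polynomial coefficients, and are called \emph{linrec}.

Their Theorem~1 says that zeroness of bidimensional linrec sequences with coefficients in $\Q[k]$ is in \EXPTIME. The exponential comes from the roots of the leading coefficient of an eliminated recurrence. They conjecture that, for sequences arising from automata, this coefficient can be taken to be $1$ (the \emph{monicity conjecture} \cite[Sec.~7]{BC}). Their algorithm does not apply to coefficients in $\Q[n,k]$, and we know of no earlier decidability proof for that case. In dimension one, zeroness is in \PTIME{} by the work of Buna-Marginean, Cheval, Shirmohammadi and Worrell on P-finite automata \cite{BCSW}, which uses that $\Q[n]$ is a principal ideal domain.

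\paragraph{Unambiguous register automata.}
Mottet and Quaas \cite{MQ} proved that inclusion in an unambiguous register automaton without guessing is in $2$-\EXPSPACE, and Theorem~2 of \cite{BC} lowered this to $2$-\EXPTIME. Czerwi\'nski, Mottet and Quaas \cite{CMQ} obtained \EXPSPACE{} for universality. The best published bound that we know is due to Boja\'nczyk, Fijalkow, Klin and Moerman \cite{BFKM}. They decide equivalence in \EXPTIME, and in \PTIME{} for a fixed number of registers, allowing guessing and ordered data. They leave a gap to the \PSPACE{} lower bound. Their method needs finitely many configurations up to renaming, which fails once global freshness can be tested.

\paragraph{Our contributions.}
We consider linrec sequences $f:\N^D\to\Q$ in any dimension $D$. A system defining $f$ has an \emph{order} $m$, which is its number of unknowns, and its coefficients are polynomials of \emph{degree} at most $d$ in $v\le D$ linear forms of the index. We call $v$ the \emph{rank} (see Section~\ref{sec:linrec}). Our first result locates the first nonzero term.

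\begin{theorem}\label{thm:bound}
Let $f\neq0$ be defined by a linrec system of order $m$, degree $d$ and rank $v$. Then $f(\nu)\neq0$ for some $\nu$ with
\[
\nu_1+\dots+\nu_D\;<\;m^{2^v}(d+1)^{2^v-1}.
\]
For all $D\ge v\ge1$, $m>2^v$ and $d\ge v$, this bound is optimal up to a factor depending only on $v$.
\end{theorem}

The bound does not depend on the size of the numbers in the system. For the bidimensional sequences of \cite{BC}, the worst case is $\Theta(m^2d)$ with coefficients in $\Q[k]$, and $\Theta(m^4d^3)$ with coefficients in $\Q[n,k]$. The bound yields the following strengthening of \cite[Theorem~1]{BC}. Recall that $\CeqL\subseteq\NCtwo\subseteq\PTIME$.

\begin{theorem}\label{thm:zeroness}
In every fixed dimension $D\ge1$, the zeroness problem for linrec sequences with arbitrary polynomial coefficients is \CeqL-complete. When $D$ is part of the input, it is \EXPSPACE-complete.
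\end{theorem}

The same argument gives a recurrence for $f$ alone, with leading coefficient $1$ and of polynomial order in fixed dimension. This proves the monicity conjecture (Corollary~\ref{cor:monic}).

\begin{theorem}\label{thm:monic}
Let $f$ be defined by a linrec system of dimension $D$, order $m$, degree $d$ and rank $v$. Put $r=D+v+1$ and $s=m^{2^r}(d+1)^{2^r-1}$. There are polynomials $q_\alpha$ of degree at most $sd$, in the same $v$ linear forms, such that
\[
f(\nu)=\sum_{\alpha\le\nu,\ 1\le|\alpha|\le s}q_\alpha(\nu)\,f(\nu-\alpha)\qquad\text{whenever }|\nu|\ge s.
\]
\end{theorem}

Finally, we strengthen \cite[Theorem~2]{BC} in both scope and complexity. We let automata consult a \emph{monitor}, which is a deterministic finite automaton run separately on the occurrences of each data value. One monitor state gives ordinary register automata, and two states suffice to test global freshness.

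\begin{theorem}\label{thm:automata}
Let $\mathcal A,\mathcal B$ be register automata over equality data, possibly with guessing, that use a common monitor, and let $\mathcal B$ be unambiguous. Deciding $L(\mathcal A)\subseteq L(\mathcal B)$ is
\begin{enumerate}
\item \EXPSPACE-complete in general;
\item \PSPACE-complete if the number of monitor states is fixed;
\item in \CeqL{} if the numbers of registers are fixed as well.
\end{enumerate}
The same holds for universality of $\mathcal B$, and for equivalence when both automata are unambiguous.
\end{theorem}

Our proof of the upper bounds combines two ideas from elsewhere. Novikov and Yakovenko \cite{NY} bound chains of polynomial ideals by exploiting that successive quotients have non-increasing dimension. Dub\'e \cite{Dube} bounds degrees of Gr\"obner bases by comparing cone decompositions, a method which Aschenbrenner and Leykin \cite{AL} extended to non-commutative rings. Theorem~\ref{thm:bound} is also a weighted counterpart of Rackoff's bound for coverability in vector addition systems \cite{Rac}, in the sharp form of K\"unnemann et al.\ \cite{KMSSW}. Its optimality proof uses repeated squaring in the style of Lipton \cite{Lip}.

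Sections~\ref{sec:linrec} and~\ref{sec:automata} introduce the sequences and the automata, and Section~\ref{sec:counting} reduces inclusion to zeroness. Section~\ref{sec:algebra} proves the upper bound of Theorem~\ref{thm:bound} and Theorem~\ref{thm:monic}. It depends only on Section~\ref{sec:linrec}. Section~\ref{sec:complexity} derives the complexity results, and Section~\ref{sec:conclusions} concludes. The appendices contain the translations between formats and the lower bounds.

\paragraph{Notation.}
The \emph{level} of $\nu\in\N^D$ is $|\nu|=\nu_1+\dots+\nu_D$. Vectors are ordered componentwise, and $\varepsilon_i$ is the $i$-th unit vector. The sequence $\one$ equals $1$ at the origin and $0$ elsewhere. The \emph{backward shift} $x_i$ is defined by $(x_if)(\nu)=f(\nu-\varepsilon_i)$ if $\nu_i>0$, and $(x_if)(\nu)=0$ otherwise. We write $x^\alpha=x_1^{\alpha_1}\cdots x_D^{\alpha_D}$. Polynomials in $\nu$ act on sequences by pointwise multiplication. In the input to an algorithm, polynomials are lists of monomials with binary coefficients and unary exponents.

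\section{Multidimensional linear recursive sequences with polynomial coefficients}
\label{sec:linrec}

A \emph{linrec system} of \emph{dimension} $D$ and \emph{order} $m$ consists of $m\times m$ matrices $A_1,\dots,A_D$ over $\Q[\nu_1,\dots,\nu_D]$, a column vector $g\in\Q^m$, and a row vector $e\in\Q^m$. There is a unique $F:\N^D\to\Q^m$ such that
\begin{equation}\label{eq:system}
F=g\one+\sum_{i=1}^D x_iA_iF,
\end{equation}
namely $F(0)=g$ and $F(\nu)=\sum_{i:\,\nu_i>0}A_i(\nu-\varepsilon_i)F(\nu-\varepsilon_i)$ for $\nu\ne0$. The system \emph{defines} the sequence $f=eF$. It has \emph{degree} $d$ and \emph{rank} $v$ if there are linear forms $\lambda_1,\dots,\lambda_v$ on $\Q^D$ such that all entries of the $A_i$ are polynomials of total degree at most $d$ in $\lambda_1(\nu),\dots,\lambda_v(\nu)$. One can always take $v=D$.

We may view a system as a graph on $m$ \emph{states}. A step from state $p$ at the point $\nu$ to state $q$ at $\nu+\varepsilon_i$ has weight $A_i(\nu)_{qp}$. Then $f(\nu)$ is the total weight of the paths from $0$ to $\nu$, with initial weights $g$ and final weights $e$.

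\decision{Zeroness problem}{A linrec system defining a sequence $f$.}{Does $f$ vanish everywhere?}

The format of \cite{BC} looks different. There, $f$ is the first component of a sequence $F:\N^2\to\Q^m$ which satisfies
\begin{equation}\label{eq:BC}
F(n+1,k+1)=P(n,k)F(n,k)+Q(n,k)F(n+1,k)+R(n,k)F(n,k+1)
\end{equation}
for $n,k\ge0$, where $P,Q,R$ are polynomial matrices. The boundary values are $F(0,0)=g_0$, and $F(n,0)=g_1$, $F(0,k)=g_2$ for $n,k\ge1$. The next lemma, proved in Appendix~\ref{app:formats}, shows that our upper and lower bounds in dimension two transfer to this format.

\begin{lemma}\label{lem:formats}
The following translations can be done in logarithmic space. They preserve the degree and the set of variables occurring in the coefficients.
\begin{enumerate}
\item An equation $F=g\one+\sum_{\alpha\in\Delta}x^\alpha A_\alpha F$, with $\Delta\subseteq\N^D\setminus\{0\}$ finite and written in unary, translates to a linrec system of dimension $D$ having $F$ among its components.
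\item A system \eqref{eq:BC} of order $m$ translates to a linrec system of order $2m+3$ for the same sequence $f$.
\item A linrec system of dimension $2$ and order $m$ for $f$ translates to a system \eqref{eq:BC} of order $m+2$ for $x_1x_2f$.
\end{enumerate}
\end{lemma}

\begin{example}
The Stirling numbers of the second kind satisfy $F=\one+x_1x_2F+x_1kF$, which has rank $1$. The Eulerian numbers satisfy $F=\one+x_1x_2(n-k)F+x_1(k+1)F$. This equation has rank $2$, so the algorithm of \cite{BC} does not apply to it.
\end{example}

\section{Unambiguous register automata with history tests}
\label{sec:automata}

Fix an infinite set $\A$ of data values, a symbol $\bot\notin\A$, and a finite alphabet $\Sigma$. A \emph{data word} is an element of $(\Sigma\times\A)^*$. A \emph{monitor} consists of a finite set $H$, a state $h_0\in H$, and a function $\eta:H\times\Sigma\to H$. It assigns to each value a \emph{history} in $H$. Initially all histories are $h_0$. Reading $(\sigma,a)$ changes the history of $a$ from $h$ to $\eta(h,\sigma)$, and changes no other history.

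A \emph{register automaton} over this monitor has $\ell$ registers, a finite set $\mathsf L$ of locations of which some are initial and some final, and finitely many rules $(p,\sigma,h,\varphi,q)$. Here $p,q\in\mathsf L$, $\sigma\in\Sigma$, $h\in H$, and $\varphi(\bar a,a,\bar a')$ is a quantifier-free formula over equality and $\bot$. A \emph{configuration} is a pair $(p,\bar a)$ with $\bar a\in(\A\cup\{\bot\})^\ell$. The rule allows a step from $(p,\bar a)$ to $(q,\bar a')$ on the letter $(\sigma,a)$ if $\varphi(\bar a,a,\bar a')$ holds and $a$ has history $h$ just before the step. The tuple $\bar a'$ may contain values that occur neither in $\bar a$ nor as $a$, so \emph{guessing} is permitted.

A \emph{run} is a data word together with a sequence of configurations linked by allowed steps on its letters, starting from $(p,\bot^\ell)$ with $p$ initial. It is \emph{accepting} if its last location is final. The language $L(\mathcal A)$ consists of the words that have an accepting run, and $\mathcal A$ is \emph{unambiguous} if no word has two. For $|H|=1$ this is the model of \cite{BC}.

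\begin{example}
Let $H=\{\mathsf{fresh},\mathsf{seen}\}$, $h_0=\mathsf{fresh}$, and let $\eta$ always return $\mathsf{seen}$. Testing for $\mathsf{fresh}$ is the global freshness test of \cite{Tze}. With one location and no registers we can accept the words whose values are pairwise distinct, which no ordinary register automaton can do. With one register we can unambiguously accept the words whose last value occurs exactly twice: choose a position with a fresh value, store the value, and check that its next occurrence ends the word.
\end{example}

\decision{Inclusion problem}{A monitor and register automata $\mathcal A,\mathcal B$ over it, where $\mathcal B$ is promised to be unambiguous.}{Is every word of $L(\mathcal A)$ in $L(\mathcal B)$?}

Universality is the case where $\mathcal A$ accepts everything, and equivalence is the conjunction of two inclusions. The lower bounds are adaptations of standard ones \cite{DL,Lip,CMO}, and are proved in Appendix~\ref{app:hardness}.

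\begin{lemma}\label{lem:autohard}
Universality of deterministic automata is \PSPACE-hard for $|H|=1$. It is \EXPSPACE-hard for $\ell=0$ when the monitor is part of the input.
\end{lemma}

\section{Inclusion of unambiguous register automata with history tests}
\label{sec:counting}

We follow the orbit counting of \cite{BC}, with two changes. We count the values in a \emph{run} instead of those in its word, which takes care of guessing. We also add dimensions that record the moves of the monitor.

Permutations of $\A$ act on runs, and an \emph{orbit} is an equivalence class under this action. Let $\val(\pi)$ be the set of values that occur in the word or in the registers of a run $\pi$. The \emph{statistic} of $\pi$ is the vector $\nu\in\N^{2|H|+1}$ with the following coordinates.
\begin{itemize}
\item $\nu_*=|\val(\pi)|$.
\item $\nu_h^-$ is the number of positions whose value has history $h$ just before it is read.
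\item $\nu_h^+$ is the number of positions whose value has history $h$ just after it is read.
\end{itemize}
Each value starts at $h_0$ and moves only when it is read. Hence the number of values in $\val(\pi)$ that have history $h$ at the end of $\pi$ is
\[
\lambda_h(\nu)=\begin{cases}\nu_h^+-\nu_h^-+\nu_*&\text{if }h=h_0,\\ \nu_h^+-\nu_h^-&\text{otherwise.}\end{cases}
\]
The \emph{type} of $\pi$ consists of its last location, the orbit of its last register tuple, and the current histories of the values in this tuple. Let $G_\tau(\nu)$ be the number of orbits of runs with type $\tau$ and statistic $\nu$.

\begin{lemma}\label{lem:count}
The numbers $G_\tau(\nu)$ are finite, and the sequences $G_\tau$ are components of a linrec system of dimension $2|H|+1$. The system has at most exponential size and is computable in polynomial space. For fixed $|H|$ and $\ell$ it is computable in logarithmic space.
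\end{lemma}

\begin{proof}
Suppose that a run $\pi$ ending in $(p,\bar a)$ is extended by a step on $(\sigma,a)$ to $(q,\bar a')$. The \emph{pattern} $\theta$ of this step consists of
\begin{itemize}
\item the type of $\pi$, the letter $\sigma$, the location $q$, and the orbit of $(\bar a,a,\bar a')$;
\item a mark on each value of $(a,\bar a')$ that is not in $\bar a$. The mark is \emph{new} if the value is not in $\val(\pi)$, and otherwise it is the history of the value at the end of $\pi$.
\end{itemize}
New values have history $h_0$, so $\theta$ determines the histories of all values involved. Therefore it determines whether the step is allowed, the types $\tau_\theta$ and $\tau'_\theta$ before and after the step, and the increase $\alpha_\theta$ of the statistic. We have $2\le|\alpha_\theta|\le\ell+3$.

Fix an allowed pattern $\theta$ and a run $\pi$ of type $\tau_\theta$ and statistic $\nu$. Let $o_h$ be the number of distinct values marked $h$, and let $r_h$ be the number of distinct values in $\bar a$ with history $h$. Two extensions of $\pi$ are in the same orbit exactly when they are related by a permutation that fixes $\val(\pi)$ pointwise. Up to such permutations there is one way to choose the new values. The values marked $h$ are chosen injectively among the $\lambda_h(\nu)-r_h\ge0$ values of $\val(\pi)$ that have history $h$ and are not in $\bar a$. So the extensions of $\pi$ with pattern $\theta$ form
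\[
P_\theta(\nu)=\prod_{h\in H}\ \prod_{i=0}^{o_h-1}\bigl(\lambda_h(\nu)-r_h-i\bigr)
\]
orbits. An orbit of nonempty runs determines the pattern of its last step and the orbit of its prefixes, and it contains an extension of each of these prefixes. It follows that
\[
G_{\tau'}=g_{\tau'}\one+\sum_{\theta\text{ allowed},\ \tau'_\theta=\tau'}x^{\alpha_\theta}P_\theta\,G_{\tau_\theta},
\]
where $g_{\tau'}$ is $1$ if $\tau'$ is the type of a run on the empty word, and $0$ otherwise. Finiteness follows by induction on the level, and Lemma~\ref{lem:formats}(1) gives a linrec system.

There are at most $|\Sigma|\,|\mathsf L|^2\bigl((|H|+1)(2\ell+2)\bigr)^{2\ell+1}$ patterns. Checking whether a pattern is allowed amounts to evaluating the formulas of the rules. Each $P_\theta$ is a product of at most $\ell+1$ affine forms. Enumerating the patterns and expanding these products gives the claimed bounds.
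\end{proof}

Let $\mathcal A\times\mathcal B$ be the product automaton. It has the registers of both automata, and its rules are pairs of rules with the same $\sigma$ and $h$. Its accepting runs are the pairs of accepting runs of $\mathcal A$ and $\mathcal B$ on the same word. For an automaton $\mathcal C$, let $G^{\mathcal C}$ be the sum of its sequences $G_\tau$ over the types with a final location.

\begin{lemma}\label{lem:inclusion}
If $\mathcal B$ is unambiguous, then $L(\mathcal A)\subseteq L(\mathcal B)$ if and only if $G^{\mathcal A}-G^{\mathcal A\times\mathcal B}=0$.
\end{lemma}

\begin{proof}
An accepting run $\rho$ of $\mathcal B$ on a word $w$ contains only values of $w$. Otherwise, swapping an extra value with a value outside $\val(\rho)$ would give a second accepting run on $w$. So an accepting run $(\pi,\rho)$ of the product has the same statistic as $\pi$.

By unambiguity, $(\pi,\rho)\mapsto\pi$ is a bijection from the accepting runs of the product onto those accepting runs of $\mathcal A$ whose word is in $L(\mathcal B)$. It commutes with permutations. Hence $G^{\mathcal A}(\nu)-G^{\mathcal A\times\mathcal B}(\nu)$ is the number of orbits of accepting runs of $\mathcal A$ that have statistic $\nu$ and whose word is not in $L(\mathcal B)$.
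\end{proof}

\section{Decidability of the zeroness problem}
\label{sec:algebra}

Fix a system \eqref{eq:system} of order $m$ whose coefficients have degree at most $d$ in the linear forms $\lambda_1,\dots,\lambda_v$. Put $\delta=d+1$ and $r=D+v+1$.

\paragraph{Skew polynomials.}
Let $S$ be the skew polynomial ring over $\Q$ in the $r$ variables $x_1,\dots,x_D$, $y_1,\dots,y_v$, $y_0$. The variables commute, except that
\[
y_jx_i=x_i\bigl(y_j+\lambda_j(\varepsilon_i)\,y_0\bigr)\qquad(1\le i\le D,\ 1\le j\le v).
\]
The monomials $x^\alpha y^\beta y_0^\gamma$, with $(\alpha,\beta,\gamma)\in\N^D\times\N^v\times\N=\N^r$, form a basis of $S$. They multiply as follows:
\begin{equation}\label{eq:product}
x^\alpha y^\beta y_0^\gamma\cdot x^{\alpha'}y^{\beta'}y_0^{\gamma'}
=x^{\alpha+\alpha'}\prod_{j=1}^v\bigl(y_j+\lambda_j(\alpha')y_0\bigr)^{\beta_j}\,y^{\beta'}y_0^{\gamma+\gamma'}.
\end{equation}
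Thus $S$ is graded both by total degree and by degree in the $x_i$. \emph{Homogeneous} will refer to total degree.

The ring $S$ acts on sequences. The variable $x_i$ acts as the backward shift, $y_j$ as multiplication by $\lambda_j(\nu)$, and $y_0$ as the identity. The commutation rule holds for these operators because $\lambda_j(\nu)=\lambda_j(\nu-\varepsilon_i)+\lambda_j(\varepsilon_i)$.

Write each $A_i$ as a matrix of polynomials in $y_1,\dots,y_v$, and multiply its monomials by powers of $y_0$ so that all have degree $d$. Call the result $\hat A_i$, and let
\[
N=\sum_{i=1}^Dx_i\hat A_i\in S^{m\times m},\qquad u_t=eN^t\in S^m\quad(t\ge0).
\]
The entries of the row vector $u_t$ are homogeneous of degree $t\delta$ and have $x$-degree $t$. Let $f_t$ be the sequence that agrees with $f$ on level $t$ and is zero elsewhere. Unfolding \eqref{eq:system} gives
\begin{equation}\label{eq:levels}
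f_t=u_t\,(g\one).
\end{equation}

Consider the graded left submodules $M_t=Su_0+\dots+Su_t$ of $S^m$, with $M_{-1}=0$, and the homogeneous left ideals
\[
I_t=\{p\in S\mid pu_t\in M_{t-1}\}.
\]
Right multiplication by $N$ is a homomorphism of left modules. It maps $u_t$ to $u_{t+1}$ and $M_{t-1}$ into $M_t$. Therefore
\begin{equation}\label{eq:chain}
I_0\subseteq I_1\subseteq I_2\subseteq\cdots.
\end{equation}
We will bound how fast these ideals must grow.

\paragraph{Hilbert series and cones.}
The \emph{leading exponent} of a nonzero $p\in S$ is its lexicographically largest exponent $(\alpha,\beta,\gamma)$. By \eqref{eq:product}, multiplying $p$ on the left by a monomial adds the exponent of this monomial to the leading exponent of $p$. For a homogeneous left ideal $I$, let $O(I)\subseteq\N^r$ be the set of exponents that are not leading exponents of homogeneous elements of $I$. This set is downward closed, it shrinks as $I$ grows, and it is empty only for $I=S$. Gaussian elimination in each degree shows that the Hilbert series of $S/I$ is
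\[
\sum_{n\ge0}\dim_\Q(S/I)_n\,z^n=\mathcal H_{O(I)}(z),\qquad\text{where }\mathcal H_O(z)=\sum_{\mu\in O}z^{|\mu|}.
\]
For a nonempty downward closed $O\subseteq\N^r$, let $\dim O$ be the largest size of a set $U$ of coordinates such that $O$ contains all vectors supported on $U$. The next lemma is the numerical content of Dub\'e's standard cone decompositions \cite{Dube}. We include a proof.

\begin{lemma}\label{lem:cones}
For every downward closed $O\subseteq\N^r$ there is a finite multiset of pairs $(a,b)\in\N^2$, called \emph{cones}, such that:
\begin{enumerate}
\item $\mathcal H_O(z)=\sum_{(a,b)}z^a/(1-z)^b$.
\item If $O\ne\emptyset$, then $(0,\dim O)$ is a cone, and all cones have $b\le\dim O$.
\item If $(a,b)$ is a cone with $a>0$, then there is a cone $(a-1,b')$ with $b'\ge b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$, and for fixed $r$ induction on $O$ under inclusion. The latter is well founded by Dickson's lemma. For $O=\emptyset$ take no cones, and for $O=\N^r$ take the single cone $(0,r)$.

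Otherwise, let $U$ witness $\dim O$, and pick a coordinate $i\notin U$. Put
\[
O'=\{\mu\in O\mid\mu_i=0\},\qquad O''=\{\mu\in\N^r\mid\mu+\varepsilon_i\in O\}.
\]
Then $\mathcal H_O=\mathcal H_{O'}+z\,\mathcal H_{O''}$. The set $O'$ is a downward closed subset of $\N^{r-1}$, and $\dim O'=\dim O$. The set $O''$ is downward closed and contained in $O$. This containment is strict, since otherwise $O$ would be closed under adding $\varepsilon_i$, and $U\cup\{i\}$ would contradict the choice of $U$.

Take the cones of $O'$, together with $(a+1,b)$ for each cone $(a,b)$ of $O''$. Properties 1 and 2 are immediate. Property 3 is inherited, except for the cones $(1,b)$ that come from $O''$. For these, the cone $(0,\dim O)$ of $O'$ serves.
\end{proof}

\begin{lemma}\label{lem:key}
Let $0\le j\le r$. If $I_T\ne S$ and $\dim O(I_T)\ge r-j$, then $T<m^{2^j}\delta^{2^j-1}$.
\end{lemma}

\begin{proof}
Extend the chain $M_{-1}\subseteq M_0\subseteq\dots\subseteq M_T$ to $S^m$ by adding the $m$ standard basis vectors as generators, one at a time. For $0\le t\le T$, the quotient $M_t/M_{t-1}$ is $S/I_t$ with degrees shifted by $t\delta$. The last $m$ quotients are $S/J_1,\dots,S/J_m$, without shift, for some homogeneous left ideals $J_i$. Hilbert series are additive, so
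\begin{equation}\label{eq:hilbert}
\frac m{(1-z)^r}=\sum_{t=0}^Tz^{t\delta}\,\mathcal H_{O(I_t)}(z)+\sum_{i=1}^m\mathcal H_{O(J_i)}(z).
\end{equation}
Apply Lemma~\ref{lem:cones} to each set on the right, and collect all the cones. Give a cone $c=(a,b)$ the \emph{codimension} $\kappa_c=r-b$. Give it the \emph{offset} $a_c=a+t\delta$ if it comes from $I_t$, and $a_c=a$ if it comes from some $J_i$. Let $C_i$ be the number of collected cones of codimension at most $i$.

By \eqref{eq:chain}, the numbers $\dim O(I_t)$ are non-increasing in $t$. By property 2, each of $I_0,\dots,I_T$ then contributes a cone of codimension at most $j$, so
\begin{equation}\label{eq:T}
T+1\le C_j.
\end{equation}

Next we bound the offsets. Let $c=(a,b)$ come from $I_t$. By property 3, $I_t$ contributes at least $a+1$ cones of codimension at most $\kappa_c$. By property 2, each of $I_0,\dots,I_{t-1}$ contributes at least one more. So $a+1+t\le C_{\kappa_c}$. If $c$ comes from some $J_i$, the same holds with $t=0$. In both cases
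\begin{equation}\label{eq:offset}
1+a_c\le\delta\,C_{\kappa_c}.
\end{equation}

Multiply \eqref{eq:hilbert} by $(1-z)^r$ and substitute $z=1-w$. This gives the polynomial identity
\[
m=\sum_cw^{\kappa_c}(1-w)^{a_c}.
\]
The constant terms give $C_0=m$. For $i\ge1$, the coefficients of $w^i$ give
\[
0=(C_i-C_{i-1})+\sum_{c:\ \kappa_c<i}(-1)^{i-\kappa_c}\binom{a_c}{i-\kappa_c}.
\]
The sum has $C_{i-1}$ terms, and therefore
\begin{equation}\label{eq:recursion}
C_i\le\sum_{c:\ \kappa_c<i}\left(1+\binom{a_c}{i-\kappa_c}\right)\le\sum_{c:\ \kappa_c<i}(1+a_c)^{i-\kappa_c}.
\end{equation}

Put $X=m\delta$. We show $\delta C_i\le X^{2^i}$ by induction on $i$. For $i=0$ this is an equality. Let $i\ge1$, and let $c$ have codimension $\kappa<i$. By \eqref{eq:offset}, the induction hypothesis, and the inequality $i-\kappa\le2^{i-\kappa-1}$,
\[
(1+a_c)^{i-\kappa}\le X^{2^\kappa(i-\kappa)}\le X^{2^{i-1}}.
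\]
Now \eqref{eq:recursion} yields $\delta C_i\le\delta C_{i-1}X^{2^{i-1}}\le X^{2^i}$. With \eqref{eq:T}, we obtain $T<X^{2^j}/\delta$.
\end{proof}

\paragraph{The first nonzero term.}
If $f$ first becomes nonzero on level $T$, then $S/I_T$ must be large. This allows us to apply Lemma~\ref{lem:key} with $j=v$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:bound}]
Let $T$ be least such that $f_T\ne0$. If $p\in I_T$, then $pu_T=\sum_{t<T}p_tu_t$ for some $p_t\in S$. By \eqref{eq:levels}, $pf_T=\sum_{t<T}p_tf_t=0$.

Identify finitely supported sequences with polynomials in $\Q[x_1,\dots,x_D]$, so that $f_T$ is a nonzero polynomial. A nonzero homogeneous $p\in\Q[x_1,\dots,x_D,y_0]$ acts as multiplication by the nonzero polynomial $p(x_1,\dots,x_D,1)$. Hence $pf_T\ne0$, and $p\notin I_T$. It follows that
\[
\dim_\Q(S/I_T)_n\ge\binom{n+D}D\qquad\text{for all }n.
\]
The coefficient of $z^n$ in $z^a/(1-z)^b$ is $O(n^{b-1})$. So $O(I_T)$ has a cone with $b\ge D+1$, and $\dim O(I_T)\ge D+1=r-v$. Lemma~\ref{lem:key} gives $T<m^{2^v}\delta^{2^v-1}$.
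\end{proof}

\paragraph{Monic cancelling relations.}
The case $j=r$ of Lemma~\ref{lem:key} acts as a Cayley--Hamilton theorem for $N$.

\begin{proof}[Proof of Theorem~\ref{thm:monic}]
Lemma~\ref{lem:key} with $j=r$ shows that $I_s=S$. So $u_s=\sum_{t=1}^sp_tu_{s-t}$ for some $p_t\in S$. By taking components in both gradings, we may assume that $p_t$ is homogeneous of degree $t\delta$ and has $x$-degree $t$. Thus $p_t=\sum_{|\alpha|=t}\hat q_\alpha x^\alpha$, where each $\hat q_\alpha$ is a polynomial of degree at most $td$ in $y_0,\dots,y_v$. Multiply the relation on the right by $N^i$, and apply it to $g\one$. By \eqref{eq:levels},
\[
f_{s+i}=\sum_{t=1}^sp_tf_{s+i-t}\qquad(i\ge0).
\]
Evaluating at a point $\nu$ of level $s+i$ proves the theorem, with $q_\alpha(\nu)=\hat q_\alpha(1,\lambda_1(\nu),\dots,\lambda_v(\nu))$.
\end{proof}

In \cite{BC}, a \emph{monic cancelling relation} expresses one forward shift of a sequence as a combination of lexicographically smaller forward shifts, with polynomial coefficients. The monicity conjecture asks for such relations for the sequences that come from automata, and for their one-dimensional sections.

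\begin{corollary}\label{cor:monic}
Every sequence $f$ defined by a system \eqref{eq:BC} has a monic cancelling relation, and so does each of its sections. In particular, the monicity conjecture is true.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:formats}(2), and then Theorem~\ref{thm:monic} at $\nu=(n+s,k+s)$. For all $n,k\ge0$, this expresses $f(n+s,k+s)$ as a polynomial combination of the terms $f(n+i,k+j)$ with $0\le i,j\le s$ and $(i,j)\ne(s,s)$.

For the section $f(L,\cdot)$, take a system \eqref{eq:system} for $f$, and let $\Phi(k)=(F(0,k),\dots,F(L,k))$. We have
\[
F(n,k+1)=A_1(n-1,k+1)F(n-1,k+1)+A_2(n,k)F(n,k),
\]
where the first term is absent for $n=0$. Substituting successively for $n=0,\dots,L$ gives $\Phi(k+1)=A(k)\Phi(k)$ for a polynomial matrix $A$. So Theorem~\ref{thm:monic} applies with $D=1$. The sections $f(\cdot,L)$ are symmetric.
\end{proof}

\section{Complexity of the zeroness problem}
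\label{sec:complexity}

We first complete the proof of Theorem~\ref{thm:bound}. The following lemma is proved in Appendix~\ref{app:optimal}.

\begin{lemma}\label{lem:optimal}
For all $v,m_0,d_0\ge1$ there is a linrec system of dimension $v$, order $2^vm_0+1$ and degree $vd_0$ whose sequence is nonzero at exactly one point. This point has level at least $m_0^{2^v}d_0^{2^v-1}$.
\end{lemma}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:bound}]
Take $m_0=\lfloor(m-1)/2^v\rfloor$ and $d_0=\lfloor d/v\rfloor$. Pad the system with unused states and unused directions. Its rank remains $v$.
\end{proof}

We use the following standard facts \cite{AO,ABO}. The class \CeqL{} consists of the zero sets of \textsf{GapL} functions. An entry of $M^t$, for an integer matrix $M$ in binary and $t$ in unary, is a \textsf{GapL} function, and testing it for zero is \CeqL-complete. \textsf{GapL} is closed under polynomially long sums and products. Finally, $\CeqL\subseteq\NCtwo\subseteq\mathsf{DSPACE}(\log^2n)$. We also use that iterated sums and products of integers are computable in logarithmic space \cite{HAB}.

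\begin{lemma}\label{lem:space}
For fixed $D$, zeroness is in \CeqL. For systems of size $n$ and arbitrary dimension $D$, it is decidable in space $(2^D\log n)^{O(1)}$.
\end{lemma}

\begin{proof}
Multiply $A_1,\dots,A_D$, $g$ and $e$ by the product of all denominators in the input. This multiplies each $f(\nu)$ by a nonzero number, so we may assume that all coefficients are integers. Let $T=n^{O(2^D)}$ be the bound of Theorem~\ref{thm:bound} for $v=D$. Form the integer matrix $M$ indexed by the pairs $(p,\nu)$, where $p$ is a state and $|\nu|<T$. Its entry in row $(q,\nu+\varepsilon_i)$ and column $(p,\nu)$ is $A_i(\nu)_{qp}$, and its other entries are zero. Then
\[
f(\nu)=\sum_{p,q}e_q\,\bigl(M^{|\nu|}\bigr)_{(q,\nu),(p,0)}\,g_p\quad(|\nu|<T),
\qquad\text{and}\qquad f=0\iff\sum_{|\nu|<T}f(\nu)^2=0.
\]
The matrix $M$ has size $n^{O(D2^D)}$ and is computable in space $O(D2^D\log n)$. The last sum is a \textsf{GapL} function of $M$, $e$ and $g$. Both claims follow, where for the second we recompute the bits of $M$ on demand.
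\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeroness}]
The upper bounds are given by Lemma~\ref{lem:space}.

For \CeqL-hardness, let $M$, $t$, $p$, $q$ be given. Take $t+1$ copies of the index set of $M$, and join consecutive copies by steps in direction $\varepsilon_1$ with weights given by $M$. Start at $p$ in the first copy, and stop at $q$ in the last. The resulting sequence is zero exactly when $(M^t)_{qp}=0$.

For \EXPSPACE-hardness we use the following problem, which is \EXPSPACE-hard by Lipton's theorem \cite{Lip}. A \emph{vector addition system with states} (VASS) has counters $1,\dots,c$ that range over $\N$, and each of its transitions increments or decrements one counter. The question is whether a target state can be reached from an initial state with all counters zero.

Build a system of dimension $2c$ on the states of the VASS, with $g$ and $e$ the indicator vectors of the initial and target states. An increment of counter $j$ becomes a step in direction $\varepsilon_{2j-1}$ of weight $1$. A decrement becomes a step in direction $\varepsilon_{2j}$ of weight $\nu_{2j-1}-\nu_{2j}$, which is the current value of the counter. A path that keeps the counters nonnegative has positive weight. Every other path has weight zero, because of its first illegal decrement. So $f\ne0$ exactly when the target is reachable.
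\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:automata}]
By Lemmas~\ref{lem:count} and~\ref{lem:inclusion}, inclusion is equivalent to zeroness of a system of dimension $D=2|H|+1$, namely the disjoint union of the systems for $\mathcal A$ and $\mathcal A\times\mathcal B$. The logarithm of its size is polynomial, and its bits can be recomputed in polynomial space. Lemma~\ref{lem:space} gives exponential space in general, and polynomial space for fixed $|H|$. If the numbers of registers are also fixed, the reduction runs in logarithmic space, and we obtain \CeqL. For equivalence we test two inclusions, and \CeqL{} is closed under intersection by summing squares.

The lower bounds follow from Lemma~\ref{lem:autohard}, since universality is a special case of both inclusion and equivalence.
\end{proof}

\section{Further remarks and conclusions}
\label{sec:conclusions}

For the systems \eqref{eq:BC}, the zeroness algorithm is now very simple. It evaluates $f(n,k)$ for $n+k<(2m+3)^4(d+1)^3$, or only for $n+k<(2m+3)^2(d+1)$ if the coefficients are univariate. No elimination is carried out, and skew polynomials appear only in the correctness proof.

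Theorem~\ref{thm:automata} also answers two questions raised at the end of \cite{BC}. The counting approach does handle guessing. It also gives polynomial space without fixing the number of registers of $\mathcal A$.

We do not claim that the order $s$ in Theorem~\ref{thm:monic} is optimal. Also, Theorem~\ref{thm:automata} concerns equality data only, whereas \cite{BFKM} covers ordered data as well. With an order one would count the values lying between consecutive registers. These counts are added together when a register is overwritten, and this operation is not a shift. Extending Theorem~\ref{thm:bound} to such recurrences is left open.

\appendix

\section{Proofs for Section~\ref{sec:linrec}}
\label{app:formats}

\begin{proof}[Proof of Lemma~\ref{lem:formats}]
(1) For each $\alpha\in\Delta$ with $l=|\alpha|\ge2$, write $x^\alpha=x_{i_l}\cdots x_{i_1}$. Introduce the vectors of unknowns
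\[
F_{\alpha,1}=x_{i_1}A_\alpha F,\qquad F_{\alpha,j}=x_{i_j}F_{\alpha,j-1}\quad(1<j<l),
\]
and replace $x^\alpha A_\alpha F$ by $x_{i_l}F_{\alpha,l-1}$.

(2) Let $\chi_1$ be the indicator sequence of $\{(n,0)\mid n\ge1\}$, and $\chi_2$ that of $\{(0,k)\mid k\ge1\}$. Let $Z$ agree with $F$ where $n,k\ge1$, and vanish elsewhere. Then $F=g_0\one+g_1\chi_1+g_2\chi_2+Z$. Put $Y=x_2PF$. We have
\begin{align*}
\chi_1&=x_1(\one+\chi_1),\qquad\chi_2=x_2(\one+\chi_2),\\
Y&=x_2\,P(n,k)\,(g_0\one+g_1\chi_1+g_2\chi_2+Z),\\
Z&=x_1Y+x_2\,Q(n-1,k)\,(g_1\chi_1+Z)+x_1\,R(n,k-1)\,(g_2\chi_2+Z).
\end{align*}
Indeed, both sides of the last equation vanish on the axes, and at $(n+1,k+1)$ it is \eqref{eq:BC}. This is a system \eqref{eq:system} in the $2m+3$ unknowns $\one,\chi_1,\chi_2,Y,Z$, and $f$ is a linear combination of them with constant coefficients.

(3) The vector $F'=x_1x_2F$ vanishes on the axes and satisfies
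\[
F'(n+1,k+1)=g\one(n,k)+A_1(n-1,k)F'(n,k+1)+A_2(n,k-1)F'(n+1,k).
\]
Add the unknown $\one$, with the equation $\one(n+1,k+1)=0$. Add also the unknown $eF'=x_1x_2f$, whose equation is $e$ times the displayed one.
\end{proof}

\section{Proofs for Section~\ref{sec:automata}}
\label{app:hardness}

\begin{proof}[Proof of Lemma~\ref{lem:autohard}]
For $|H|=1$, we reduce from acceptance by a deterministic Turing machine with a binary tape of $\ell$ cells, where $\ell$ is given in unary. We assume that the machine loops instead of rejecting. Register $j$ represents cell $j$, with $\bot$ standing for $0$ and any data value for $1$. The location holds the state and the head position. The first letter initialises the tape, and each further letter performs one move. To write $1$, the automaton stores the value that it is reading. All locations are final except those with the accepting state of the machine. This automaton is deterministic, and it is universal exactly when the machine does not accept.

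For $\ell=0$, we reduce from the VASS problem stated in the proof of Theorem~\ref{thm:zeroness}. Let $\Sigma$ be the set of transitions of the VASS, and let $H=\{0,\dots,c\}$ with $h_0=0$. An increment of counter $j$ moves history $0$ to $j$, a decrement of counter $j$ moves history $j$ to $0$, and in all other cases the history is unchanged.

The automaton follows the control states of the VASS. It requires history $0$ at an increment, and history $j$ at a decrement of counter $j$. If a letter violates this requirement, or is not a transition from the current state, the automaton moves to a sink. Every location is final, including the sink, except the target state. Outside the sink, the number of values with history $j\ge1$ equals the value of counter $j$, and infinitely many values have history $0$. So the automaton rejects some word exactly when the target is reachable.
\end{proof}

\section{Proofs for Section~\ref{sec:complexity}}
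\label{app:optimal}

\begin{proof}[Proof of Lemma~\ref{lem:optimal}]
Put $P_0=m_0$, and for $1\le j\le v$ put
\[
U_j=d_0P_{j-1},\qquad P_j=(U_j+1)P_{j-1}.
\]
Then $d_0P_j\ge(d_0P_{j-1})^2$, so $P_v\ge m_0^{2^v}d_0^{2^v-1}$. The system will count from $0$ to $P_v$ in mixed radix. The lowest digit $i\in\{0,\dots,m_0-1\}$ is kept in the state. The other digits $k_j\in\{0,\dots,U_j\}$ are read off the current point. A bit $b_j$ guesses whether $k_j=U_j$, and the weights verify this guess.

\emph{States and steps.} The states are a final state $\top$, which has no outgoing steps, and the pairs $(i,b)$ with $0\le i<m_0$ and $b\in\{0,1\}^v$. The vector $g$ is the indicator of the states $(0,b)$, and $e$ is the indicator of $\top$. The steps from $(i,b)$ are as follows.
\begin{itemize}
\item If $i<m_0-1$, there is a step of \emph{kind} $0$ to $(i+1,b)$.
\item If $i=m_0-1$ and $j$ is the least index with $b_j=0$, there is a step of kind $j$ to each $(0,b')$ such that $b'$ agrees with $b$ on the indices above $j$.
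\item If $i=m_0-1$ and all $b_j=1$, there is a step of kind $v+1$ to $\top$.
\end{itemize}
A step of kind $j$ with $2\le j\le v$ has direction $\varepsilon_j$. All other steps have direction $\varepsilon_1$.

\emph{Weights.} For the state $(i,b)$, define the following affine functions of $\nu$:
\[
t=|\nu|,\qquad t_1=\frac{t-i}{m_0},\qquad t_j=\nu_j+\dots+\nu_v\quad(2\le j\le v),\qquad t_{v+1}=0.
\]
On any path from the origin and an initial state, until $\top$ is reached, $t$ is the number of steps taken and $t_j$ is the number of those of kind at least $j$. For $1\le j\le v$, put
\[
k_j=t_j-(U_j+1)\,t_{j+1},\qquad\rho_j=t-P_{j-1}t_j.
\]
Each step leaving $(i,b)$ at the point $\nu$ has weight $W_1\cdots W_v$, where
\[
W_j=\begin{cases}U_j-k_j&\text{if }b_j=0,\\[2pt]\prod_{l=0}^{d_0-1}(k_j-d_0\rho_j-l)&\text{if }b_j=1.\end{cases}
\]
These weights are polynomials of degree at most $vd_0$.

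\emph{At most one path has nonzero weight.} Consider a path of nonzero weight from an initial state to $\top$. For $0\le j\le v$, cut it after each step of kind greater than $j$, and call the pieces \emph{$j$-blocks}. We show by induction on $j$ that every $j$-block has $P_j$ steps. This is clear for $j=0$.

Let $j\ge1$, and consider the sources of the steps of one $(j-1)$-block. On these, $b_j$ and $k_j$ are constant. Since $t_j$ is the number of earlier $(j-1)$-blocks, the induction hypothesis shows that $\rho_j$ takes the values $0,\dots,P_{j-1}-1$. Hence $d_0\rho_j+l$ ranges over $\{0,\dots,U_j-1\}$. As $W_j$ is nonzero throughout the block, one of the following holds.
\begin{itemize}
\item $b_j=0$ and $k_j\ne U_j$. The last step of the block has kind $j$, and it increases $k_j$ by $1$.
\item $b_j=1$ and $k_j\notin\{0,\dots,U_j-1\}$. The last step has kind greater than $j$. It ends a $j$-block and, unless it enters $\top$, it decreases $k_j$ by $U_j$.
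\end{itemize}
Initially $k_j=0$. So on successive $(j-1)$-blocks $k_j$ cycles through $0,1,\dots,U_j$, and $b_j=1$ exactly when $k_j=U_j$. Each $j$-block therefore has $(U_j+1)P_{j-1}=P_j$ steps, which completes the induction.

The whole path is a single $v$-block, so it has $P_v$ steps. Moreover, its state after $t<P_v$ steps is determined by $t$. Namely, $t=i+\sum_jk_jP_{j-1}$ is the mixed radix expansion of $t$, and $b_j=1$ exactly when $k_j=U_j$.

\emph{Such a path exists.} Define the state after $t$ steps by the rule just stated. Passing from $t$ to $t+1$ changes the digits only up to the first one that is not maximal, so these states form a path, which ends with a step to $\top$. Along it, $t_j=\lfloor t/P_{j-1}\rfloor$. Hence the function $k_j$ equals the $j$-th digit of $t$, and $0\le\rho_j<P_{j-1}$. If $b_j=0$, then $k_j<U_j$. If $b_j=1$, then $k_j=U_j>d_0\rho_j+l$ for all $l<d_0$. So every $W_j$ is nonzero.

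Thus $f$ is nonzero at exactly one point, and this point has level $P_v$.
\end{proof}

\end{document}
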